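\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bit}{\{0,1\}}
\newcommand{\rord}{\rho_<}
\newcommand{\ppal}{\pi_{\mathrm{pal}}}
\newcommand{\puni}{\pi_{\mathrm{uni}}}
\newcommand{\tp}{\mathrm{tp}}

\title{Palettes and small hosts for relative Tur\'an densities\\ of ordered hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

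\begin{abstract}
Brada\v c, Gishboliner, Illingworth, Janzer, Ranganathan, Versteegen, and Williams proved that the relative Tur\'an density of an ordered graph equals its palette density. We extend this to every family of ordered $r$-uniform hypergraphs, and make it quantitative. A single host, whose order is a tower of $2r-2$ exponentials in a power of $1/\eps$, attains the density to within $\eps$ for all families whose members have bounded order. At least $r-1$ exponentials are necessary.

When the density is zero we find the optimal rate of convergence. The best host on $n$ vertices has error $O(1/\log^{(r-1)}n)$, and some ordered matching shows that this is tight up to a constant factor. The quantitative results are new also for graphs.
\end{abstract}

\section{Introduction}

An \emph{ordered $r$-graph} is an $r$-uniform hypergraph with a linear order on its vertices, and copies are required to respect the order. Throughout, $r\ge2$, and a \emph{family} is a non-empty, possibly infinite, set of finite ordered $r$-graphs, each with at least one edge. For a family $\cF$ and an ordered $r$-graph $G$ with at least one edge, called the \emph{host}, put
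\[
\rord(\cF,G)=\max\Bigl\{\frac{e(G')}{e(G)}: G'\text{ is an $\cF$-free spanning subgraph of }G\Bigr\}.
\]
The \emph{relative Tur\'an density} of $\cF$ is $\rord(\cF)=\inf_G\rord(\cF,G)$. We write $F$ for the family $\{F\}$.

This parameter is due to Reiher, R\"odl, Sales, and Schacht~\cite{RRSS}. They computed it for monotone paths in graphs and asked about paths in hypergraphs. King et al.~\cite{King} treated further graphs. Brada\v c et al.~\cite{Palettes} then showed that, for every ordered graph, the density is given by a random vertex-colouring construction. Their theorem concerns $r=2$, and it comes with no bound on the size of a nearly optimal host. We address both points.

An \emph{$r$-digraph} $D$ consists of a finite non-empty set $V(D)$ and a set $A(D)\subseteq V(D)^r$ of \emph{arcs}. An arc may have repeated entries. A \emph{homomorphism} from an ordered $r$-graph $F$ to $D$ is a map $\varphi\colon V(F)\to V(D)$ such that $(\varphi(v_1),\dots,\varphi(v_r))\in A(D)$ for every edge $v_1<\dots<v_r$ of $F$. The \emph{Lagrangian} $\cL(D)$ is the maximum of $\sum_{a\in A(D)}x_{a_1}\cdots x_{a_r}$ over all probability vectors $x$ on $V(D)$.

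\begin{definition}[palette density]
An $r$-digraph is a \emph{palette} for $\cF$ if no member of $\cF$ has a homomorphism to it. The \emph{palette density} $\ppal(\cF)$ is the supremum of the Lagrangians of the palettes for $\cF$.
\end{definition}

For a single graph this is the definition in~\cite{Palettes}, and the lower bound $\rord(\cF)\ge\ppal(\cF)$ is proved as it is there. Given a palette $D$, colour the vertices of the host independently according to an optimal vector $x$. Keep an edge if its colours, read from left to right, form an arc. The result is $\cF$-free, and each edge survives with probability $\cL(D)$. We show that nothing does better.

\begin{theorem}[palettes in every uniformity]\label{thm:main}
Every family $\cF$ of ordered $r$-graphs satisfies $\rord(\cF)=\ppal(\cF)$.
\end{theorem}

The palettes that determine uniform Tur\'an densities of hypergraphs~\cite{Lamaison,LSWZ} colour $(r-1)$-sets. Here it is enough to colour vertices, whatever the uniformity.

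Our proof gives a bound on the host. Logarithms are to base two, and $\log^{(h)}$ and $\exp^{(h)}$ are the $h$-fold iterates of $\log x$ and $2^x$.

\begin{theorem}[small universal hosts]\label{thm:host}
For all $r$ and $f$ there is $C$ such that the following holds for $0<\eps<1/2$. Some ordered $r$-graph $G$ with at most $\exp^{(2r-2)}(\eps^{-C})$ vertices satisfies
\[
\rord(\cF,G)\le\ppal(\cF)+\eps
\]
for every family $\cF$ whose members have at most $f$ vertices.
\end{theorem}

\subsection{Applications of Theorem~\ref{thm:main}}

We first describe the hypergraphs of density zero.

\begin{corollary}\label{cor:zero}
An ordered $r$-graph $F$ has $\rord(F)=0$ if and only if some map $V(F)\to[r]$ sends the $i$th vertex of every edge to $i$, for all $i\in[r]$. Otherwise $\rord(F)\ge r^{-r}$.
\end{corollary}

\begin{proof}
If such a map exists, then $F$ has a homomorphism to every $r$-digraph with an arc. If not, then the single arc $(1,\dots,r)$ is a palette, and its Lagrangian is $r^{-r}$.
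\end{proof}

Let $P_w^{(r)}$ be the monotone tight path with edges $\{i,\dots,i+r-1\}$ for $i\in[w]$. Reiher et al.~\cite{RRSS} asked for $\rord(P_2^{(r)})$, and in particular whether $\rord(P_2^{(3)})=1/3$. The next corollary covers all odd $r$. Its combinatorial content is known in other settings: see \cite{TW,MN} for thresholds in random hypergraphs, and \cite{GP,Kille} for the same two arguments in the sampling of strings.

\begin{corollary}
If $w\ge2$ and $r\equiv1\pmod w$, then $\rord(P_w^{(r)})=\frac{(w-1)(r-1)}{wr}$.
\end{corollary}

\begin{proof}
The stated value is $1-\lceil r/w\rceil/r$. If $D$ is a palette and $a\in V(D)^r$, then any $w$ consecutive cyclic shifts of $a$ include a non-arc. So at least $\lceil r/w\rceil$ of the $r$ shifts are non-arcs, and averaging over $a$ gives the upper bound.

For the lower bound, let the arcs be the tuples in $[s]^r$ with distinct entries whose minimum is in a position not congruent to $1$ modulo $w$. Their density tends to the stated value as $s\to\infty$. The minimum of an arc is neither first nor last. So, under a homomorphism, consecutive edges of the path have their minimum at the same vertex. This vertex occupies $w$ consecutive positions in the $w$ edges. One of them is congruent to $1$, a contradiction.
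\end{proof}

The equality with uniform Tur\'an density from~\cite{Palettes} extends too. Call an ordered $r$-graph on $N$ vertices \emph{$(\alpha,\delta)$-interval-dense} if, for all intervals $I_1<\dots<I_r$ of size at least $\delta N$, at least $\alpha|I_1|\cdots|I_r|$ edges meet every $I_i$. Let $\puni(\cF)$ be the infimum of the $\alpha$ for which there is $\delta>0$ such that no sufficiently large $(\alpha,\delta)$-interval-dense $r$-graph is $\cF$-free.

\begin{corollary}\label{cor:uni}
Every family $\cF$ satisfies $\puni(\cF)=\rord(\cF)$.
\end{corollary}

\subsection{The rate of convergence}

Let $\rho_n(F)$ be the minimum of $\rord(F,G)$ over hosts with at most $n$ vertices. By Theorem~\ref{thm:host},
\begin{equation}\label{eq:rate}
\rho_n(F)\le\rord(F)+(\log^{(2r-2)}n)^{-c}
\end{equation}
for some $c=c(F)>0$ and all large $n$. Iterated logarithms cannot be avoided, and at density zero we determine the worst case up to a constant factor.

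\begin{theorem}[optimal rate at density zero]\label{thm:rate}
Let $r\ge2$.
\begin{enumerate}
\item[(a)] Every ordered $r$-graph $F$ with $\rord(F)=0$ satisfies $\rho_n(F)=O_F(1/\log^{(r-1)}n)$.
\item[(b)] There is an ordered $r$-uniform matching $M$ such that $\rord(M)=0$ and $\rho_n(M)\ge(1-o(1))/\log^{(r-1)}n$.
\end{enumerate}
\end{theorem}

Thus the height $2r-2$ in Theorem~\ref{thm:host} cannot be reduced below $r-1$. We have not closed this gap at positive densities, even for graphs. There \eqref{eq:rate} is our best general bound.

\begin{problem}
Does every ordered $r$-graph $F$ satisfy $\rho_n(F)\le\rord(F)+O_F(1/\log^{(r-1)}n)$?
\end{problem}

\paragraph{Relation to earlier work.}
By linear programming duality, our problem concerns random $\cF$-free hypergraphs in which every edge is present with a given probability. Such questions were studied by Fremlin and Talagrand~\cite{FT}, Trotter and Winkler~\cite{TW}, and Majer and Novaga~\cite{MN}. The qualitative Theorem~\ref{thm:main} can also be reached from this direction, using Ramsey's theorem and the representation of spreadable arrays by Kallenberg~\cite{Kallenberg} or by Dodos, Tyros, and Valettas~\cite[Theorem~1.5]{DTV}. We have not found that deduction recorded. With~\cite{DTV}, it uses Ramsey's theorem in a uniformity that grows with $1/\eps$, and so does not give a tower of fixed height.

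Our argument is direct. It borrows the binary hierarchy of~\cite{ARS,RRSS}, the martingale over levels of~\cite{Palettes}, and the use of tuples of vertices as colours from~\cite{Lamaison,Palettes}. The main new step is a version of the Erd\H os--Rado end-homogeneity argument~\cite{ER} that preserves density.

\paragraph{Organisation.}
In \S\ref{sec:weights} we reduce to weighted hosts. In \S\ref{sec:cloning} we prove the end-homogeneity lemma, and in \S\ref{sec:palettes} we iterate it to obtain Theorems~\ref{thm:main} and~\ref{thm:host} and Corollary~\ref{cor:uni}. Theorem~\ref{thm:rate} is proved in \S\ref{sec:zero}.

\section{Binary strings and weighted hosts}\label{sec:weights}

\subsection{Binary strings}

We order $\bit^d$ lexicographically and identify it with $[2^d]$. The \emph{level} $\delta(x,y)$ of two distinct strings is the first position in which they differ. We write $x_{\le\ell}$ for the first $\ell$ bits of $x$, and $I_\ell(x)$ for the interval of strings that begin with $x_{\le\ell}$. If $x_\ell=1$, we put
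\[
L_\ell(x)=\{y:\delta(x,y)=\ell\}.
\]
This is the left half of $I_{\ell-1}(x)$. If $v,v'<x$ and $\delta(v,x)<\delta(v',x)$, then $v<v'$ and $\delta(v,v')=\delta(v,x)$. Complementing all bits reverses the order and preserves levels.

\subsection{Removing weights}

A \emph{$k$-uniform weighted host} on $[n]$ is a probability measure $\nu$ on $\binom{[n]}k$. We identify hypergraphs with their edge sets, and let $\rord(\cF,\nu)$ be the maximum of $\nu(H)$ over $\cF$-free hypergraphs $H$ on $[n]$. Weights can be removed at polynomial cost using the following case of the container theorem of Saxton and Thomason~\cite[Corollary~3.6]{ST}.

\begin{lemma}[containers]\label{lem:containers}
For every $k\ge2$ there is $c$ with the following property. Let $\cH$ be a $k$-graph with $M$ vertices and average degree $\bar d>0$, in which any two vertices lie in at most $\Delta$ common edges. Suppose that $0<\theta,\tau<1/2$ and $c\Delta\le\theta\tau^{k-1}\bar d$. Then there are at most $2^{c\tau M\log(1/\tau)\log(1/\theta)}$ vertex sets, each spanning at most $\theta e(\cH)$ edges, such that every independent set lies in one of them.
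\end{lemma}

\begin{lemma}[removing weights]\label{lem:weights}
For all $r$ and $f$ there is $C$ such that the following holds. If $\nu$ is an $r$-uniform weighted host on $[n]$ and $0<\eps<1/2$, then some host $G$ with at most $(n/\eps)^C$ vertices satisfies $\rord(\cF,G)\le\rord(\cF,\nu)+\eps$ for every family $\cF$ whose members have at most $f$ vertices.
\end{lemma}

\begin{proof}
Let $N$ be the number of ordered $r$-graphs with at most $f$ vertices. Put $\theta=\eps/(4Nn^f)$, $\tau=(\eps/n)^{C_1}$ and $t=\lceil(n/\eps)^{C_2}\rceil$, where $C_2\gg C_1\gg r,f$. Replace each point of $[n]$ by a block of $t$ consecutive vertices. Let $K$ consist of the $r$-sets with at most one vertex in each block, and let $\bar e\in\binom{[n]}r$ be the projection of $e\in K$.

Consider an ordered $r$-graph $F$ with at most $f$ vertices, of which $v>0$ are not isolated. Let $\cH_F$ be the hypergraph on $K$ whose edges are the edge sets of the copies of $F$ with all vertices in distinct blocks. If $\cH_F$ has an edge, then $t^v\le e(\cH_F)\le(nt)^v$. Two members of $K$ lie in at most $(nt)^{v-r-1}$ common edges, so $\Delta/\bar d\le n^f/t$. Hence Lemma~\ref{lem:containers} applies. (If $\cH_F$ is empty or $1$-uniform, one container suffices.)

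Let $\mathcal W$ consist of $K$ and all intersections of containers, at most one for each $F$. By the choice of $\tau$ and $t$, we have $|\mathcal W|\le e^{\eps^2t^r/400}$.

Form $G$ by including each $e\in K$ independently with probability $\nu(\bar e)$. Put $\mu(W)=t^{-r}\sum_{e\in W}\nu(\bar e)$, so that $\mu(K)=1$. By Chernoff's inequality and a union bound, we can fix $G$ so that
\[
|G\cap W|=(\mu(W)\pm\eps/8)t^r\qquad\text{for all }W\in\mathcal W.
\]

An $\cF$-free subgraph $G'$ of $G$ lies in some $W\in\mathcal W$ that spans at most $\theta e(\cH_F)$ edges of $\cH_F$ for each $F\in\cF$. Pick one random vertex from each block, and let $H$ be the $r$-graph on $[n]$ that $W$ induces on these vertices. It contains a member of $\cF$ with probability at most $N\theta n^f=\eps/4$. Therefore $\mu(W)=\E\,\nu(H)\le\rord(\cF,\nu)+\eps/4$. Since $e(G')\le|G\cap W|$ and $e(G)\ge(1-\eps/8)t^r$, the lemma follows.
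\end{proof}

\section{End-homogeneity without loss of density}\label{sec:cloning}

Given a colouring of $k$-sets, we look for rows of vertices such that the colour of a $k$-set meeting $k$ rows does not depend on the row of its last vertex. The difficulty is to do so without changing the frequencies of the colours.

\subsection{Random intervals}

We first choose the intervals that will contain the rows. We write $\mu_i$ for the uniform measure on $V_i$, and $\mu_i(g)$ for the average of $g$ on $V_i$.

\begin{lemma}[random intervals]\label{lem:intervals}
For $m\ge1$ and $0<\gamma<1$ there are $d\le(2^{m+4}/\gamma^2)^m$ and random intervals $V_1<\dots<V_{m+1}$ in $\bit^d$ such that
\[
\E\bigl[\,|\mu_i(g)-\mu_j(g)|\bigm|V_1,\dots,V_{j-1}\bigr]\le\gamma
\]
for all $2\le j<i\le m+1$ and all $g\colon\bit^d\to[0,1]$.
\end{lemma}

\begin{proof}
Put $K=\lceil2^{m+3}/\gamma^2\rceil$, $d_{m+1}=1$ and $d_j=1+Kd_{j+1}$. Then $d:=d_1\le(K+1)^m$. We choose nested intervals $J_1\supset\dots\supset J_{m+1}$ of levels, with $|J_j|=d_j$, and write $\ell_j=\min J_j$. Start with $J_1=[d]$. Given $J_j$, cut $J_j\setminus\{\ell_j\}$ into $K$ equal intervals and choose $J_{j+1}$ uniformly among them. Finally, choose $x\in\bit^d$ uniformly subject to $x_{\ell_j}=1$ for all $j$, and let $V_j=L_{\ell_j}(x)$.

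Fix $j\ge2$ and condition on $J_1,\dots,J_{j-1}$ and $x_{\le\ell_{j-1}}$. These determine $V_1,\dots,V_{j-1}$. Let $y$ be uniform in $I_{\ell_{j-1}}(x)$, independently of the remaining choices, and let $Z_\ell$ be the average of $g$ on $I_\ell(y)$. This is a martingale with values in $[0,1]$. Write $J_j=(a,b]$. There are $K$ disjoint choices for $J_j$, and $\ell_i\in J_j$ for all $i\ge j$. By orthogonality of martingale increments,
\[
\E(Z_{\ell_i}-Z_a)^2\le\E(Z_b-Z_a)^2\le1/K .
\]
Given all the levels, $V_i$ is distributed as $I_{\ell_i}(y)$ conditioned on the values of at most $m+1$ bits. Let $A$ be the average of $g$ on $I_a(x)$, an interval that contains $V_i$ for all $i\ge j$. Then $\E(\mu_i(g)-A)^2\le2^{m+1}/K\le\gamma^2/4$ for all $i\ge j$. The Cauchy--Schwarz and triangle inequalities complete the proof.
\end{proof}

\subsection{Choosing the rows}

Vertices $u_{j,a}$ \emph{form rows} if $u_{i,a}<u_{j,b}$ whenever $i<j$. We write $X(v_1,\dots,v_k)$ for the colour of a $k$-set $v_1<\dots<v_k$.

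\begin{lemma}[end-homogeneity]\label{lem:clone}
Let $s\ge k\ge2$ and $q\ge2$, and let $\lambda$ be a $(k-1)$-uniform weighted host on $[m]$. There is a $k$-uniform weighted host $\nu$ on $[n]$, where $\log\log n=O_k((ms)^{k+1}\log q)$, with the following property.

Let $|\Sigma|\le q$, $X\colon\binom{[n]}k\to\Sigma$ and $\psi\colon\Sigma\to[0,1]$. Then there are vertices $u_{j,a}$, for $j\in[m+1]$ and $a\in[s]$, that form rows and satisfy the following.
\begin{enumerate}
\item[(i)] For all $i_1<\dots<i_k\le m$ and $a\in[s]^k$,
\[
X(u_{i_1,a_1},\dots,u_{i_k,a_k})=X(u_{i_1,a_1},\dots,u_{i_{k-1},a_{k-1}},u_{m+1,a_k}).
\]
\item[(ii)] If $\{i_1<\dots<i_{k-1}\}$ has law $\lambda$ and $a\in[s]^k$ is independent and uniform, then
\[
\E\,\psi\bigl(X(u_{i_1,a_1},\dots,u_{i_{k-1},a_{k-1}},u_{m+1,a_k})\bigr)\le\E_{e\sim\nu}\psi(X(e))+\frac{k^2+1}s .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put
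\[
Q=q^{(ms)^{k-1}},\qquad\beta=\frac1{2ms^2Q},\qquad\gamma=\frac{\beta^{sm+1}}m .
\]
Take $d$ and $V_1,\dots,V_{m+1}$ from Lemma~\ref{lem:intervals}, and let $n=2^d$. As $\log(1/\beta)=O((ms)^{k-1}\log q)$, the bound on $n$ holds. Given the intervals, choose all the $u_{j,a}\in V_j$ uniformly and independently. Let $\nu$ be the law of $\{u_{i_1,1},\dots,u_{i_{k-1},1},u_{m+1,1}\}$, where $\{i_1,\dots,i_{k-1}\}$ is independent with law $\lambda$. This does not depend on $X$. We shall reweight the random rows so that (i) always holds.

Let $j\le m$, and let $v$ lie to the right of $V_1,\dots,V_{j-1}$. The \emph{type} $\tp_j(v)$ is the list of the colours
\[
X(u_{i_1,a_1},\dots,u_{i_{k-1},a_{k-1}},v),\qquad i_1<\dots<i_{k-1}<j,\quad a\in[s]^{k-1}.
\]
The function $\tp_j$ depends only on the rows before $j$, and there are at most $Q$ possible lists. Also, $\tp_j(v)$ determines $\tp_i(v)$ for $i<j$, by restriction. For a list $\sigma$, define
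\[
M_j(\sigma)=\beta+\max_{j\le i\le m+1}\mu_i(\tp_j=\sigma),\qquad
w_j(v,v')=\frac{\mathbf 1[\tp_j(v)=\tp_j(v')]}{M_j(\tp_j(v))} .
\]
The function $w_j$ is symmetric and at most $1/\beta$, and
\begin{equation}\label{eq:factor}
\E_{v\sim\mu_i}w_j(v,v')\le1\qquad\text{for all $v'$ and all }i\ge j.
\end{equation}
Put
\[
P_j=\prod_{i\le j}\prod_{a\in[s]}w_i(u_{i,a},u_{m+1,a}),\qquad P_0=1,\qquad P=P_m.
\]
Property (i) holds whenever $P>0$. We refer to the factors of $P$ that involve $w_i$ as the factors \emph{of row $i$}.

\begin{claim}\label{cl:marginal}
Fix the intervals and a map $h\colon[s]\to[m+1]$. For any values of the vertices $u_{h(a),a}$, $a\in[s]$, the average of $P$ over the other vertices is at most $1$.
\end{claim}

\begin{proof}[Proof of claim]
For each $a$ and each $j<h(a)$, replace the factor $w_j(u_{j,a},u_{m+1,a})$ by $w_j(u_{j,a},u_{h(a),a})$. This does not change $P$. Indeed, if $h(a)\le m$, then either the factor of row $h(a)$ with index $a$ vanishes, or $u_{h(a),a}$ and $u_{m+1,a}$ have the same type $\tp_{h(a)}$, and hence the same type $\tp_j$.

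Now assign a vertex to the factor of row $j$ with index $a$: take $u_{j,a}$ if $j\ne h(a)$, and $u_{m+1,a}$ if $j=h(a)$. Each unfixed vertex is assigned to exactly one factor. A vertex assigned to a factor of row $j$ has no influence on any other factor of rows $1,\dots,j$. We can therefore average over the assigned vertices for rows $m,m-1,\dots,1$ in turn. By \eqref{eq:factor}, each factor contributes at most $1$.
\end{proof}

\begin{claim}\label{cl:mass}
$\E P\ge1-1/s$.
\end{claim}

\begin{proof}[Proof of claim]
Fix $j\in[m]$. Write $\sigma_a=\tp_j(u_{m+1,a})$ and
\[
\Delta_j=\sum_\sigma\sum_{i>j}\bigl|\mu_i(\tp_j=\sigma)-\mu_j(\tp_j=\sigma)\bigr| .
\]
Given $V_1,\dots,V_{j-1}$, the rows before $j$ are independent of the later intervals. So Lemma~\ref{lem:intervals} gives $\E\Delta_j\le mQ\gamma$ for $j\ge2$, while $\Delta_1=0$. Averaging over row $j$ shows that
\[
\E P_j=\E\Bigl[P_{j-1}\prod_a\frac{\mu_j(\tp_j=\sigma_a)}{M_j(\sigma_a)}\Bigr].
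\]
Each fraction lies in $[0,1]$ and is at least $1-(\beta+\Delta_j)/M_j(\sigma_a)$. Hence
\begin{equation}\label{eq:loss}
\E P_{j-1}-\E P_j\le\sum_a\E\Bigl[\frac{P_{j-1}(\beta+\Delta_j)}{M_j(\sigma_a)}\Bigr].
\end{equation}

Since $P_{j-1}/M_j(\sigma_a)\le\beta^{-sm}$, the term $\Delta_j$ contributes at most $\beta^{-sm}mQ\gamma=\beta Q$ for each $a$. To bound the other term, fix a list $\sigma$. We show that
\[
\E\bigl[P_{j-1}\mathbf 1[\sigma_a=\sigma]/M_j(\sigma)\bigr]\le1 .
\]
On the event $\sigma_a=\sigma$, the types $\tp_i(u_{m+1,a})$ with $i<j$ are restrictions of $\sigma$. After substituting them in $P_{j-1}$, the vertex $u_{m+1,a}$ occurs only in the indicator. Averaging over this vertex gives the factor $\mu_{m+1}(\tp_j=\sigma)/M_j(\sigma)\le1$. Averaging over rows $j-1,\dots,1$ in turn gives further factors that are at most $1$, as before.

Summing over $\sigma$ gives $\E[P_{j-1}/M_j(\sigma_a)]\le Q$. So \eqref{eq:loss} is at most $2s\beta Q=1/(ms)$, and we sum over $j$.
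\end{proof}

Let $c(u)\in[0,1]$ be the left side of (ii), as a function of the rows. If $a_1,\dots,a_k$ are distinct, then Claim~\ref{cl:marginal} gives
\[
\E\bigl[P\cdot\psi(X(u_{i_1,a_1},\dots,u_{m+1,a_k}))\bigr]\le\E\,\psi(X(u_{i_1,a_1},\dots,u_{m+1,a_k})).
\]
The other tuples $a$ form a proportion of at most $k^2/s$, and for them the left side is at most $\E P\le1$. Hence $\E[Pc(u)]\le\E_{e\sim\nu}\psi(X(e))+k^2/s$. Among the outcomes with $P>0$, choose one for which $c(u)$ takes its least value $c_0$. By Claim~\ref{cl:mass}, we have $c_0-1/s\le c_0\,\E P\le\E[Pc(u)]$, which is (ii).
\end{proof}

\section{Palette density versus relative density}\label{sec:palettes}

After $k-1$ applications of Lemma~\ref{lem:clone}, the only row that affects a colour is the first.

\begin{proposition}\label{prop:iterate}
Let $k,m\ge1$, $s\ge\max(k,2)$ and $q\ge2$, and put $S=s^{k-1}$. There is a $k$-uniform weighted host $\nu$ on $[n]$, where $n\le\exp^{(2k-2)}((ms\log q)^{O_k(1)})$, with the following property.

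Let $|\Sigma|\le q$, $X\colon\binom{[n]}k\to\Sigma$ and $\psi\colon\Sigma\to[0,1]$. Then there are vertices $u_{i,c}$, for $i\in[m]$ and $c\in[S]$, that form rows, and maps $Z_1,\dots,Z_m\colon[S]^k\to\Sigma$, such that
\[
X(u_{i_1,c_1},\dots,u_{i_k,c_k})=Z_{i_1}(c_1,\dots,c_k)\qquad\text{for all }i_1<\dots<i_k\text{ and }c\in[S]^k,
\]
and $\E_{i\in[m],\,c\in[S]^k}\,\psi(Z_i(c))\le\E_{e\sim\nu}\psi(X(e))+k^3/s$.
\end{proposition}

\begin{proof}
For $k=1$, let $\nu$ be uniform on $[m]$, and take $u_{i,1}=i$ and $Z_i(1)=X(i)$.

Let $k\ge2$. Apply the statement for $k-1$, with $q^{s^k}$ in place of $q$, to obtain a weighted host $\lambda$ on $[n']$. Apply Lemma~\ref{lem:clone} to $\lambda$, with $n'$ in place of $m$, to obtain $\nu$. This adds two exponentials to the bound.

Given $X$ and $\psi$, let $v_{j,a}$ be the vertices from Lemma~\ref{lem:clone}. Colour the $(k-1)$-subsets of $[n']$ by
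\[
X'(j_1,\dots,j_{k-1})=\bigl(X(v_{j_1,a_1},\dots,v_{j_{k-1},a_{k-1}},v_{n'+1,a_k})\bigr)_{a\in[s]^k}.
\]
For $z\in\Sigma^{[s]^k}$, let $\psi'(z)$ be the average of $\psi(z_a)$ over $a$. Induction, applied to $X'$ and $\psi'$, gives vertices $u'_{i,b}\in[n']$ and maps $Z'_i$. Identify $[S]$ with $[s]\times[s^{k-2}]$, and set
\[
u_{i,(a,b)}=v_{u'_{i,b},\,a},\qquad Z_i\bigl((a_1,b_1),\dots,(a_k,b_k)\bigr)=Z'_i(b_1,\dots,b_{k-1})_{(a_1,\dots,a_k)} .
\]
These vertices form rows. The required identity follows from Lemma~\ref{lem:clone}(i) and the identity for $X'$. By Lemma~\ref{lem:clone}(ii), the total error is at most $((k-1)^3+k^2+1)/s\le k^3/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:host}]
Let $N$ be the number of ordered $r$-graphs with at most $f$ vertices. Put
\[
s=\lceil4r^3/\eps\rceil,\qquad S=s^{r-1},\qquad m=\lceil4fNS^f/\eps\rceil,
\]
and take $\nu$ and $n$ from Proposition~\ref{prop:iterate} with $k=r$ and $q=2$. Let $p_S(\cF)\le\ppal(\cF)$ be the greatest density $|A(D)|/S^r$ of a palette $D$ for $\cF$ with vertex set $[S]$. We claim that
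\begin{equation}\label{eq:weighted}
\rord(\cF,\nu)\le p_S(\cF)+\eps/2
\end{equation}
whenever the members of $\cF$ have at most $f$ vertices. The theorem then follows from Lemma~\ref{lem:weights}, applied with $\eps/2$.

Suppose that $\nu(H)>p_S(\cF)+\eps/2$. Apply Proposition~\ref{prop:iterate} with $X$ the indicator of $H$ and $\psi(z)=1-z$. Each $Z_i$ is the indicator of an $r$-digraph $D_i$ on $[S]$, and the average density of these digraphs exceeds $p_S(\cF)+\eps/4$. So at least $\eps m/4\ge fNS^f$ of them have density greater than $p_S(\cF)$. For each of these, choose a member $F$ of $\cF$ and a homomorphism $\varphi$ from $F$ to $D_i$.

There are at most $NS^f$ pairs $(F,\varphi)$, so one pair is chosen for $f$ indices $i_1<\dots<i_f$. Label the vertices of $F$ by $1,2,\dots$ in order, and send $t$ to $u_{i_t,\varphi(t)}$. This map is increasing. The image of an edge $t_1<\dots<t_r$ has colour $Z_{i_{t_1}}(\varphi(t_1),\dots,\varphi(t_r))=1$. Thus $H$ contains $F$, which proves \eqref{eq:weighted}.
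\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:uni}]
Fix $\eps$. The number $S$ above does not depend on $f$, and there are finitely many $r$-digraphs on $[S]$. So some finite subfamily $\cF'\subseteq\cF$ has the same palettes on $[S]$ as $\cF$. Applying \eqref{eq:weighted} to $\cF'$ gives a weighted host $\nu$ on $[n]$ with $\rord(\cF',\nu)\le\ppal(\cF)+\eps/2$. By Lemma~\ref{lem:weights}, we have $\rord(\cF)\le\rord(\cF')\le\ppal(\cF)+\eps$. This proves the theorem.

Now let $H$ be a large $(\alpha,1/(2n))$-interval-dense $r$-graph with $\alpha>\ppal(\cF)+\eps/2$. Cut $V(H)$ into $n$ nearly equal intervals and pick a random vertex from each. The induced $r$-graph on $[n]$ has expected $\nu$-measure at least $\alpha$, so $H$ is not $\cF$-free. Hence $\puni(\cF)\le\ppal(\cF)$.

Conversely, given a palette $D$, colour a long interval periodically, with frequencies close to an optimal vector for $D$. Take as edges the $r$-sets whose colours form an arc. For every $\alpha<\cL(D)$ and $\delta>0$, this gives arbitrarily large $\cF$-free $(\alpha,\delta)$-interval-dense $r$-graphs.
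\end{proof}

\section{The rate at density zero}\label{sec:zero}

For $f\ge k$, let $W_k(f)$ be the ordered $k$-graph on $[f]\times[k]$, in lexicographic order, with edges
\[
\{(j_1,1),\dots,(j_k,k)\}\qquad\text{for }j_1<\dots<j_k .
\]
Suppose that $F$ has vertex set $[f]$ and $\rord(F)=0$. If $\varphi$ is the map from Corollary~\ref{cor:zero}, then $j\mapsto(j,\varphi(j))$ embeds $F$ in $W_r(f)$. So it suffices to prove Theorem~\ref{thm:rate}(a) for $W_r(f)$.

\subsection{Graphs}

For a graph $H$ on $\bit^d$, put
\[
\omega(H)=2^{-d}\sum_{ab\in H}2^{\delta(a,b)-d}.
\]
This is half the sum, over all levels, of the proportion of pairs at that level that are edges. In particular, the complete graph has weight $d/2$. This is the weighting behind the hosts of~\cite{ARS,RRSS,Palettes}.

\begin{proposition}\label{prop:graph}
Every $W_2(f)$-free graph $H$ on $\bit^d$ satisfies $\omega(H)=O_f(1)$.
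\end{proposition}

\begin{proof}
Regard each induced graph $H[I_\ell(x)]$ as a graph on $\bit^{d-\ell}$. By passing to one of greatest weight, we may assume that they all have weight at most $\Lambda:=\omega(H)$. We may also assume that $\Lambda\ge1$.

Let $\deg_\ell(v)$ be the proportion of the strings $y$ with $\delta(v,y)=\ell$ that are adjacent to $v$ in $H$. The graph $W_2(f)$ is isomorphic to its reverse. So, after complementing all bits if necessary, edges $a<b$ with $\deg_\ell(a)\ge\deg_\ell(b)$, where $\ell=\delta(a,b)$, carry at least half of the weight. For $i\ge1$, let $H_i$ consist of those of these edges for which $2^{-i}<\deg_\ell(a)\le2^{1-i}$. We shall prove that
\begin{equation}\label{eq:class}
\omega(H_i)=O_f\bigl((i+\log\Lambda)2^{-i}\bigr).
\end{equation}
Summing over $i$ gives $\Lambda=O_f(1+\log\Lambda)$, and hence $\Lambda=O_f(1)$.

Fix $i$ and put $g=\lceil(2f+1)i+f\log\Lambda\rceil$. Given $x\in\bit^d$, assign the weight $2^{\delta(a,x)-d}$ to each neighbour $a<x$ of $x$ in $H_i$. Let $w(x)$ be the sum of these weights. For uniform $x$ we have $\E w(x)=\omega(H_i)$. Each level contributes at most $2^{1-i}$ to $w(x)$, by the definition of $H_i$.

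A \emph{chain} for $x$ is a sequence $a_1,\dots,a_j$ of such neighbours whose levels $\ell_t=\delta(a_t,x)$ satisfy $\ell_{t+1}>\ell_t+g$. Its weight is the product of the weights of its terms. It is \emph{blocked} if $\ell_j+g\le d$ and no common neighbour $b$ of $a_1,\dots,a_j$ in $H$ satisfies
\[
b<x\qquad\text{and}\qquad\ell_j<\delta(b,x)\le\ell_j+g.
\]
Let $B_j(x)$ be the total weight of the blocked chains of length $j$.

Every chain of length $f+1$ has a blocked initial segment of length at most $f$. Otherwise we would obtain $a_1<b_1<\dots<a_f<b_f$ with $a_tb_j\in H$ for all $t\le j$, and so a copy of $W_2(f)$.

\begin{claim}\label{cl:blocked}
$\E B_j(x)\le2^{-g}(2^i\Lambda)^j$.
\end{claim}

\begin{proof}[Proof of claim]
If $x_\ell=1$, let $\kappa_\ell(x)$ be the proportion of $a\in L_\ell(x)$ with $\deg_\ell(a)>2^{-i}$. Otherwise let $\kappa_\ell(x)=0$. This depends only on $x_{\le\ell}$. By Markov's inequality, it is at most $2^i\mathbf 1[x_\ell=1]$ times the density of $H$ between the two halves of $I_{\ell-1}(x)$. Hence, for every $t\ge0$,
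\begin{equation}\label{eq:tail}
\E\Bigl[\sum_{\ell>t}\kappa_\ell(x)\Bigm|x_{\le t}\Bigr]\le2^i\omega(H[I_t(x)])\le2^i\Lambda .
\end{equation}

Fix levels $\ell_1<\dots<\ell_j\le d-g$, the prefix $x_{\le\ell_j}$, and vertices $a_t\in L_{\ell_t}(x)$. Suppose that these vertices form a blocked chain for $x$. Then $x$ is one of their common neighbours in $I_{\ell_j}(x)$, and no other such neighbour has a smaller string in the next $g$ positions. This determines these $g$ bits of $x$, so it has probability at most $2^{-g}$. Moreover, every term of a chain has $\deg_{\ell_t}(a_t)>2^{-i}$. Therefore
\[
\E B_j(x)\le2^{-g}\,\E\sum_{\ell_1<\dots<\ell_j}\kappa_{\ell_1}(x)\cdots\kappa_{\ell_j}(x).
\]
Apply \eqref{eq:tail} to the sums over $\ell_j,\ell_{j-1},\dots,\ell_1$ in turn.
\end{proof}

Put $\theta=(f+1)^2(2g+1)2^{1-i}$, and suppose that $w=w(x)\ge\theta$. Sample $f+1$ neighbours $a<x$ in $H_i$ independently, with probabilities proportional to their weights. Two given samples have levels within $g$ of each other with probability at most $(2g+1)2^{1-i}/w$. So, with probability at least $1/2$, the samples can be reordered into a chain. Counting chains of length $f+1$ by a blocked initial segment, we get
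\[
\frac{w^{f+1}}{2(f+1)!}\le\sum_{j=1}^fB_j(x)\,w^{f+1-j}.
\]
Divide by $w^f$ and use $w\ge\theta\ge2^{-i}$. It follows that every $x$ satisfies
\[
w(x)\le\theta+2(f+1)!\sum_{j=1}^f2^{i(j-1)}B_j(x).
\]
By Claim~\ref{cl:blocked} and the choice of $g$,
\[
\omega(H_i)\le\theta+2f(f+1)!\,2^{-g}(4^i\Lambda)^f\le\theta+2f(f+1)!\,2^{-i}.
\]
This proves \eqref{eq:class}.
\end{proof}

\subsection{Higher uniformities}

In $W_k(f)$, a vertex that is last in one edge is last in all its edges. This allows us to remove the last position at the cost of one exponential instead of two.

\begin{lemma}\label{lem:step}
Let $f\ge k\ge3$, and let $\lambda$ be a $(k-1)$-uniform weighted host on $[m]$. There is a $k$-uniform weighted host $\nu$ on $[n]$ with $\log n=O_f(m\log m)$ and
\[
\rord(W_k(f),\nu)\le\rord(W_{k-1}(f),\lambda)+1/m .
\]
\end{lemma}

\begin{proof}
Let $g=\lceil C\log m\rceil$, with $C$ large in terms of $f$. Put $d=m(g+1)$, and $\ell_i=(i-1)(g+1)+1$ for $i\in[m]$. Choose $x\in\bit^d$ uniformly subject to $x_{\ell_i}=1$ for all $i$. Then choose $u_i\in L_{\ell_i}(x)$ uniformly and independently. Write $u_I=\{u_i:i\in I\}$, and let $\nu$ be the law of $u_I\cup\{x\}$, where $I$ is independent with law $\lambda$.

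Let $H$ be $W_k(f)$-free, and let $Y=\{I:u_I\cup\{x\}\in H\}$. Then $\nu(H)=\E\,\lambda(Y)$, so it suffices to show that $Y$ is $W_{k-1}(f)$-free with probability at least $1-1/m$.

Let $i\in[m]$ and $A\subseteq[i]$, with $|A|\le fk$. The \emph{$A$-type} of a vertex $v>u_i$ is the set of $I\in\binom A{k-1}$ with $u_I\cup\{v\}\in H$. There are $O_f(1)$ types. Call $(i,A)$ \emph{bad} if no $b<x$ with $\ell_i<\delta(b,x)\le\ell_i+g$ has the same $A$-type as $x$. Condition on $x_{\le\ell_i}$ and $u_1,\dots,u_i$. The next $g$ bits of $x$ are uniform. If $(i,A)$ is bad, they form the smallest string that occurs in these positions among the vertices of $I_{\ell_i}(x)$ with the type of $x$. So $(i,A)$ is bad with probability $O_f(2^{-g})$. There are at most $m(m+1)^{fk}$ pairs, so with probability at least $1-1/m$ none is bad.

Suppose that no pair is bad, and that vertices $y_{j,t}$, for $j\in[f]$ and $t\in[k-1]$, form a copy of $W_{k-1}(f)$ in $Y$. For each $j$, take $i=y_{j,k-1}$ and $A=\{y_{j',t}:j'\le j,\ t\in[k-1]\}$, and let $b_j$ show that $(i,A)$ is not bad. Then $b_j$ lies after $u_i$ and before $u_{i'}$ for all $i'>i$. The vertices $u_{y_{j,t}}$ and $b_j$ form a copy of $W_k(f)$ in $H$, a contradiction.
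\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(a)]
We show by induction on $k\le r$ that, for large $n$, some weighted host $\nu$ on $[n]$ has $\rord(W_k(f),\nu)=O_f(1/\log^{(k-1)}n)$. For $k=2$, take $d=\lfloor\log n\rfloor$ and $\nu(H)=2\omega(H)/d$, and use Proposition~\ref{prop:graph}. For $k\ge3$, apply Lemma~\ref{lem:step} with $m=\lfloor\sqrt{\log n}\rfloor$.

Finally, Lemma~\ref{lem:weights} with $\eps=1/n$ turns $\nu$ into a host with $n^{O_f(1)}$ vertices. This changes $\log^{(r-1)}n$ by at most a constant factor.
\end{proof}

\subsection{The lower bound}

We use the stepping-up idea of Erd\H os, Hajnal, and Rado~\cite{EHR}. Matchings with edges between many intervals play a similar role in ordered Ramsey theory~\cite{CFLS}. An \emph{interval clique of order $t$} in an ordered $k$-graph is a sequence of intervals $I_1<\dots<I_t$ such that, for any $k$ of them, some edge has one vertex in each. Define $c_1(n)=n$ and $c_k(n)=c_{k-1}(\lceil\log n\rceil)$.

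\begin{lemma}\label{lem:colouring}
For every $k\ge1$ there is $t_k\ge k$ such that, for all large $n$, the set $\binom{[n]}k$ has a colouring with $c_k(n)$ colours and no monochromatic interval clique of order $t_k$.
\end{lemma}

\begin{proof}
For $k=1$, give each vertex its own colour and take $t_1=2$. Let $k\ge2$. Regard $[n]$ as a subset of $\bit^d$, where $d=\lceil\log n\rceil$, and let $\chi$ be the colouring of $\binom{[d]}{k-1}$ given by induction. Give $v_1<\dots<v_k$ the colour $\chi(\{\delta(v_1,v_2),\dots,\delta(v_{k-1},v_k)\})$ if these levels are distinct, and any colour otherwise. Put $t=t_{k-1}$, $h=3(t+1)$ and $t_k=2^{2h}$.

Suppose that some colour has an interval clique of order $t_k$, and pick a point in each of its intervals. Repeat the following step $2h$ times. Split the current points at the first bit on which they do not all agree, set aside one point of the smaller part, and keep the larger part. Some point $y$ survives, and the points set aside have distinct levels relative to $y$. At least $h$ of them lie on the same side of $y$. By symmetry we may assume that they are $p_1<\dots<p_h<y$. The levels $\ell_a=\delta(p_a,y)$ are then strictly increasing.

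For $a=2,5,\dots,h-1$, let $U_a$ be the interval of the clique that contains $p_a$, and put $J_a=[\ell_{a-1},\ell_{a+1}]$. The $t+1$ intervals $J_a$ are disjoint and increasing. Since $U_a$ lies between $p_{a-1}$ and $p_{a+1}$, every $v\in U_a$ has $\delta(v,y)\in J_a$. Hence $\delta(v,v')\in J_a$ whenever $v\in U_a$, $v'\in U_{a'}$ and $a<a'$.

Take any $k-1$ of the first $t$ intervals $U_a$, together with the last one. An edge of the clique across these intervals has one level in each of the corresponding $k-1$ intervals $J_a$. So the first $t$ intervals $J_a$ form a monochromatic interval clique for $\chi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(b)]
Start with the complete ordered $r$-graph on $t_r$ vertices. Replace each vertex by an interval containing one new vertex for each edge through it. This gives a matching $M$, and $\rord(M)=0$ by Corollary~\ref{cor:zero}. Every copy of $M$ yields an interval clique of order $t_r$. By Lemma~\ref{lem:colouring}, the edges of any host with at most $n$ vertices can therefore be partitioned into $c_r(n)$ subgraphs that are $M$-free. The largest of them shows that $\rho_n(M)\ge1/c_r(n)=(1-o(1))/\log^{(r-1)}n$.
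\end{proof}

\end{document}
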